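\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\rconn}{\stackrel{r}{\leftrightarrow}}

\title{Percolation on a product of two trees, without sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kozma's theorem that the triangle condition
holds for critical percolation on $T\times T$, where $T$ is any regular tree of
degree at least $3$. The proof does not use the sharpness of the phase
transition. It needs only Harris' inequality and the survival criterion for
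Galton--Watson processes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Branching processes inside a cluster}\label{sub:branching}

A classical way to show that a cluster can be infinite is to find a
supercritical branching process inside it. Read backwards, this is a source of
upper bounds, because below $p_c$ no such process can exist. Suppose that every
vertex has $M$ designated targets, and that it is connected to each of them with
probability $q$. If repeating these connections produces a Galton--Watson
process, then $q\le 1/M$.

The obstacle is dependence. A path from a vertex to its target may make long
detours, through edges on which other connections rely. For the contact process
on a tree, Lalley and Sellke \cite{LS98} overcame this by confining the paths
and showing that confinement does not change the exponential rate of decay.
Schonmann \cite{S99} used truncations in a similar spirit for percolation on a
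product of a tree and a line. We show that on a product of two trees, confining
the paths to finite boxes gives the triangle condition in about a page.

\subsection{The triangle condition}

Consider bond percolation on a transitive graph with a fixed vertex $0$. The
\emph{triangle condition} asks for the finiteness of
\[
\nabla=\sum_{x,y}\PP_{p_c}(0\conn x)\,\PP_{p_c}(x\conn y)\,\PP_{p_c}(0\conn y).
\]
It was introduced by Aizenman and Newman \cite{AN84}, and it implies that several
critical exponents have the same values as on a tree \cite{AN84,BA91}. Hara and
Slade \cite{HS90} verified it in high dimensions, and Schonmann \cite{S01} on
highly nonamenable graphs. Both results need some parameter to be large.

Kozma \cite{K11} proved it for a product of two regular trees, with no largeness
assumption on the degree. His proof starts from a lemma of Schramm and continues
with a bootstrap on intrinsic balls and a ballisticity estimate. Hutchcroft
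\cite{H19} later found a much shorter proof, the simplest one we know of. Far
more general results are now available: the triangle condition holds whenever
there is a nonunimodular quasi-transitive group of automorphisms \cite{H20}, and
the recent preprint \cite{O26} gives a stronger operator bound on all
nonamenable quasi-transitive graphs. Our aim is to prove Kozma's theorem with as
little as possible.

\begin{theorem}\label{thm:main}
For every $d\ge3$, critical percolation on the product $T\times T$ of two
$d$-regular trees satisfies the triangle condition. In fact,
\[
\nabla\le\Bigl(1+\frac{d}{(d-1)(d-2)}\Bigr)^{6}.
\]
\end{theorem}

\subsection{Why is sharpness not needed?}

The proofs in \cite{K11} and \cite{H19} both use the sharpness theorem of
Aizenman and Barsky \cite{AB87}, that the expected cluster size is finite for all
$p<p_c$. Hutchcroft singles it out as the main input to his argument. It is a
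substantial theorem, and even its short proof in \cite{DT16} goes through Russo's
formula and a differential inequality.

Hutchcroft's argument, which builds on \cite{H16}, is to place $n$ copies of a
connection end to end by Harris' inequality, bound the probability of the long
connection by sharpness, and take $n$th roots. This yields the estimate of
Lemma~\ref{lem:twopoint} below, which is Theorem~1.3 of \cite{H19}. He then
deduces the triangle condition through a tilted susceptibility.

We keep the chaining and the $n$th roots. Our observation is that if the short
connections are truncated first, then the long connection fits inside a box, and
for connections inside a box the required bound follows from independence alone.
So the one deep input is replaced by a single paragraph, the proof of
Lemma~\ref{lem:box}. Sharpness for $T\times T$ even comes out as a corollary
(Note~2 at the end). The tilted susceptibility is not needed either: we sum over
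a branch point, as in the last step of \cite{K11}. We do not treat the other
results of \cite{H19}, on $p_c<p_u$ and on the Ising model.

\subsection{Proof sketch}

Write $b=d-1$, and view $T$ as a family tree with $b$ children per vertex.

\subsubsection*{Step 1}
A box is a product of two finite family trees, of depths $k_1$ and $k_2$. It has
one top corner and $b^{k_1+k_2}$ bottom corners. Hang a new box from each bottom
corner, and repeat. No two boxes share an edge, so at $p_c$ a given bottom corner
is connected to the top, inside the box, with probability at most
$b^{-k_1-k_2}$.

\subsubsection*{Step 2}
A chain of $n$ connections, each of length at most $r$, fits in a box with a
margin of width $r$. Crossing the margin has a cost that does not depend on $n$,
so this cost disappears on taking $n$th roots. Hence
$\PP_{p_c}(x\conn y)\le b^{-\dist(x,y)}$.

\subsubsection*{Step 3}
With this bound, $\nabla$ is at most a product of six geometric series.

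\subsection{Notation and conventions}

The tree $T$ has degree $d=b+1\ge3$ and a fixed vertex $0$. Two vertices
$x=(x_1,x_2)$ and $y=(y_1,y_2)$ of $T\times T$ are adjacent if they agree in one
coordinate and are adjacent in the other. The graph distance therefore satisfies
$\dist(x,y)=\dist(x_1,y_1)+\dist(x_2,y_2)$. We also write $0$ for $(0,0)$, and in
both graphs $|x|=\dist(0,x)$. The letters $j$, $k$ and $K$ denote pairs of
nonnegative integers. We put $|k|=k_1+k_2$, and $j\le k$ is meant coordinatewise.

Under $\PP_p$ the edges of $T\times T$ are open independently with probability
$p$. The critical probability $p_c$ is the supremum of those $p$ for which the
cluster of $0$ is almost surely finite. Counting paths shows that $p_c>0$. We
write $x\conn y$ if an open path joins $x$ to $y$, and $x\rconn y$ if some such
path has at most $r$ edges.

\section{Preliminaries}

The proof uses two textbook facts.

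\begin{fact}[Harris' inequality; {\cite[Section 2.2]{G99}}]\label{fact:harris}
If $A_1,\dots,A_m$ are increasing events, each depending on finitely many edges,
then $\PP_p(A_1\cap\dots\cap A_m)\ge\PP_p(A_1)\cdots\PP_p(A_m)$.
\end{fact}

\begin{fact}[{\cite[Section 5.1]{LP}}]\label{fact:gw}
A Galton--Watson process whose mean number of offspring exceeds $1$ survives with
positive probability.
\end{fact}

\section{The product of two trees}

Fix an end of $T$. The \emph{parent} of a vertex is its neighbor in the direction
of this end, and its other $b$ neighbors are its \emph{children}.

\begin{definition}
For $x\in T\times T$ and $k=(k_1,k_2)$, let $L(x,k)$ be the set of vertices $y$
such that $y_i$ is a descendant of $x_i$, exactly $k_i$ generations below it, for
$i=1,2$. This set has $b^{|k|}$ elements. The \emph{box} $Q(x,k)$ is the subgraph
of $T\times T$ induced by $\bigcup_{j\le k}L(x,j)$. Put
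\[
\beta_p(k)=\PP_p\bigl(x\conn y\text{ inside }Q(x,k)\bigr),\qquad y\in L(x,k).
\]
The box is a product of two rooted $b$-ary trees of depths $k_1$ and $k_2$, so by
symmetry $\beta_p(k)$ does not depend on the choice of $x$ and $y$.
\end{definition}

\begin{lemma}\label{lem:box}
For every $k\ne(0,0)$ we have $\beta_{p_c}(k)\le b^{-|k|}$.
\end{lemma}

\begin{proof}
The box is finite, so $\beta_p(k)$ is a polynomial in $p$, and it suffices to
prove the bound for $p<p_c$. Consider the boxes $Q(x,k)$ with $x\in L(0,nk)$ and
$n\ge0$. No two of them share an edge. Indeed, two distinct vertices of $L(0,nk)$
differ in some coordinate, where they are in the same generation and so have no
common descendant. Their boxes are therefore disjoint. And an edge of a box with
index $n$ joins vertices at distances $t$ and $t+1$ from $0$, where
$n|k|\le t<(n+1)|k|$, so the edge determines $n$.

Let $Z_0=\{0\}$ and
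\[
Z_{n+1}=\bigcup_{x\in Z_n}\bigl\{y\in L(x,k):x\conn y\text{ inside }Q(x,k)\bigr\}.
\]
Then $Z_n\subset L(0,nk)$, the union is disjoint, and each $x$ uses the edges of
its own box only. Hence the sizes of the sets $Z_n$ form a Galton--Watson process
with mean offspring $b^{|k|}\beta_p(k)$. These sets are disjoint and lie in the
cluster of $0$, which is almost surely finite. So the process dies out, and
Fact~\ref{fact:gw} gives $b^{|k|}\beta_p(k)\le1$.
\end{proof}

\begin{lemma}\label{lem:twopoint}
For all $x,y\in T\times T$ we have $\PP_{p_c}(x\conn y)\le b^{-\dist(x,y)}$.
\end{lemma}

\begin{proof}
Let $k=(\dist(x_1,y_1),\dist(x_2,y_2))$. Fix $r\ge1$ and put
$q=\PP_{p_c}(x\rconn y)$. An automorphism of $T$ can take any pair of vertices to
any other pair at the same distance. Hence $\PP_{p_c}(z\rconn z')=q$ whenever
$z'\in L(z,k)$.

Fix $n\ge1$ and choose vertices
\[
z_0\in L(0,(r,r)),\qquad z_m\in L(z_{m-1},k)\quad(1\le m\le n),\qquad
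w\in L(z_n,(r,r)).
\]
Then $w\in L(0,K)$, where $K=nk+(2r,2r)$. The $i$th coordinate of each $z_m$ lies
between $r$ and $K_i-r$ generations below $0$. Therefore every path of length at
most $r$ from $z_m$ stays inside $Q(0,K)$. Fix geodesics from $0$ to $z_0$ and
from $z_n$ to $w$. They also lie in $Q(0,K)$, and have $4r$ edges in total.

If these $4r$ edges are open and $z_{m-1}\rconn z_m$ for all $1\le m\le n$, then
$0\conn w$ inside $Q(0,K)$. By Fact~\ref{fact:harris} and Lemma~\ref{lem:box},
\[
p_c^{4r}q^n\le\beta_{p_c}(K)\le b^{-|K|}\le b^{-n|k|}.
\]
Taking $n$th roots and letting $n\to\infty$ gives $q\le b^{-|k|}$. Finally, $q$
increases to $\PP_{p_c}(x\conn y)$ as $r\to\infty$, and $|k|=\dist(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Distances add over the two coordinates, so Lemma~\ref{lem:twopoint} gives
\[
\nabla\le\Bigl(\sum_{u,v\in T}b^{-|u|-\dist(u,v)-|v|}\Bigr)^{2}.
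\]
If $a$ is the last common vertex of the geodesics from $0$ to $u$ and from $0$ to
$v$, then
\[
|u|+\dist(u,v)+|v|=2|a|+2\dist(a,u)+2\dist(a,v).
\]
Summing over all triples $(a,u,v)\in T^3$ can only increase the sum, so
\[
\nabla\le\Bigl(\sum_{u\in T}b^{-2|u|}\Bigr)^{6}
=\Bigl(1+\sum_{n\ge1}d\,b^{n-1}b^{-2n}\Bigr)^{6}
=\Bigl(1+\frac{d}{(d-1)(d-2)}\Bigr)^{6}.\qedhere
\]
\end{proof}

\subsubsection*{Notes}
\begin{enumerate}
\item The same proof covers the generality of \cite{H19}, a product of $N$
regular trees of degrees $d_1,\dots,d_N\ge3$. Replace $b^{|k|}$ by
$\prod_i(d_i-1)^{k_i}$ and the margin $(r,r)$ by $(r,\dots,r)$. The two geodesics
then have $2Nr$ edges, and the conclusion is
\[
\nabla\le\prod_{i=1}^N\Bigl(1+\frac{d_i}{(d_i-1)(d_i-2)}\Bigr)^{3}.
\]

\item Sharpness for $T\times T$ follows from Lemma~\ref{lem:twopoint}. If $A$ is
increasing and depends on finitely many edges, then
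$\PP_{p^\gamma}(A)\le\PP_p(A)^\gamma$ for $0<p<1$ and $\gamma\ge1$
\cite[Theorem~2.38]{G99}. Since $p_c\le p_c(T)<1$, every $p\in(0,p_c)$ equals
$p_c^\gamma$ for some $\gamma>1$. Taking $A=\{0\rconn x\}$ and letting
$r\to\infty$ gives $\PP_p(0\conn x)\le b^{-\gamma|x|}$, which is summable over
$x$.

\item On $T\times\Z$ the two lemmas still apply, with one child per vertex in the
second factor. They give no decay in the direction of $\Z$, so the last step
fails. For that graph see \cite{H20}.
\end{enumerate}

\end{document}
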